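\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sy}{\operatorname{Sy}}
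\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ord}{\operatorname{ord}}

\title[Zero-Cycles over Cyclotomic $\Z_p$-Extensions]{Zero-Cycles over Cyclotomic $\Z_p$-Extensions, and Failure of Finite Generation for Chow Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k_\infty$ be the cyclotomic $\Z_p$-extension of a number field $k$. Mazur's conjecture predicts that the points of an abelian variety over $k_\infty$ form a finitely generated group. R\"ossler and Szamuely raised the possibility that the same is true of Chow groups. We show that it is not: for every $k$ and every $p$, there is an abelian variety $A$ over $\Q$ such that neither $\CH_0(A_{k_\infty})$ nor $\CH^2(A_{k_\infty})$ is finitely generated. Over suitable cyclotomic fields $k$, there are also abelian surfaces and K3 surfaces with this property.

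The examples come from two elliptic curves with supersingular reduction at a prime $\ell\neq p$. First, we construct many linear forms on the zero-cycles of their product over a ramified $\ell$-adic field. Then, we use Heegner points and their norm relations to construct global zero-cycles on which these forms do not vanish. The results are unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field, and let $k_\infty$ be its cyclotomic $\Z_p$-extension. Since Mazur's work on towers of number fields (\cite{Mazur}), it has been expected that the Mordell--Weil theorem remains true over $k_\infty$. Kato (\cite{Kato-2}) and Rohrlich (\cite{Rohrlich}) proved this for elliptic curves over $\Q$ when $k$ is abelian. In the language of cycles, Mazur's conjecture says that $\CH^1(Y_{k_\infty})$ is finitely generated for every smooth projective variety $Y$ over $k$.

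Over $k$ itself, all the Chow groups of $Y$ are expected to be finitely generated, by a form of Bass's conjecture. R\"ossler and Szamuely (\cite{RS}) studied cycles of higher codimension over infinite cyclotomic fields. They proved, for instance, that $\CH^2$ has finite torsion over the maximal cyclotomic extension if $H^2(Y,\OO_Y)=0$ and the third cohomology of $Y$ is torsion-free. In their introduction they also put forward, as a speculation, the statement that would combine the conjectures of Mazur and Bass. Are the groups $\CH^i(Y_{k_\infty})$ finitely generated?

We show that the answer is negative, whatever $k$ and $p$ are.

\begin{theorem}[Theorem~\ref{all fields}]\label{intro 1}
For every $d\geq 1$ there is an abelian variety $A$ over $\Q$ with the following property. For every number field $k$ of degree at most $d$ and every prime $p$, neither $\CH_0(A_{k_\infty})$ nor $\CH^2(A_{k_\infty})$ is finitely generated.
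\end{theorem}

If $k$ has a real place, one can look for counterexamples modulo $2$ among varieties whose real locus is disconnected, because the number of real places grows in the tower. Nothing of this kind is available for a totally imaginary field, or modulo an odd prime, since every finite prime is finitely decomposed in $k_\infty$. We will instead exploit the growth of the residue fields above one supersingular prime $\ell$.

Let $X=E_1\times E_2$, where $E_1$ and $E_2$ are elliptic curves over $\Q$ with good supersingular reduction at a prime $\ell\geq 5$. We impose a mild condition on their bad primes (Assumption~\ref{main assumption}). Such pairs exist for every $\ell$.

\begin{theorem}[Theorem~\ref{surfaces}]\label{intro 2}
Let $Y$ be $X$ or its Kummer K3 surface. Let $k$ be a finite extension of $\Q(\mu_{\ell^2})^+$ of degree prime to $\ell$, and let $p\neq\ell$. Then $\CH_0(Y_{k_\infty})/\ell$ is infinite.
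\end{theorem}

For example, the product of $y^2=x^3+5x+1$ and $y^2=x^3+5x+2$ has infinitely many zero-cycles modulo $5$ over $\Q(\mu_{25},\mu_{3^\infty})$. Its group of points over this field is finitely generated by the theorem of Kato and Rohrlich.

Both theorems follow from a lower bound over number fields.

\begin{theorem}[Theorem~\ref{bound}]\label{intro 3}
Let $F$ be a totally real finite Galois extension of $\Q$ with solvable Galois group. Let $e_v$ and $f_v$ denote the ramification index and the residue degree of a prime $v$ of $F$. Then
\[ \dim_{\F_\ell}\CH_0(X_F)/\ell\ \geq\ \sum_{v\mid \ell} f_v\left\lfloor\frac{e_v-1}{\ell+1}\right\rfloor .\]
\end{theorem}

The proof has a local part and a global part.

Over local fields, Raskind and Spiess (\cite{RSp}) studied zero-cycles on products of curves by comparing them with Hilbert symbols. Hiranouchi (\cite{Hiranouchi}) and Gazaki and Leal (\cite{GL}) carried this method over to products of elliptic curves with at most one supersingular factor. The case of two supersingular factors is considered in \cite{GH} and \cite{DLPC}, and the recent preprint \cite{Noninj} shows that the Galois symbol of a product of elliptic curves need not be injective. In Section~\ref{local} we also use Hilbert symbols, but we apply them to units which define $\mu_\ell$-torsors on $E_1$ and $E_2$ only approximately. Supersingular reduction provides many such units. The error is too small to affect the symbol, and Kato's reciprocity law (\cite{Kato-1}) shows that the resulting invariants respect rational equivalence.

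We then have to find global cycles with prescribed localizations. Earlier results of this kind, due to Gazaki and Koutsianas (\cite{Gazaki}), Wills (\cite{Wills}), and Gazaki and Love (\cite{GLove}), concern CM curves at ordinary primes, and start from a suitable rational point. We need a new supply of points at each layer of the tower. In Section~\ref{global} we get it from Heegner points on Shimura curves, by the theorems of Cornut and Vatsal (\cite{CV}) and of Yuan, Zhang and Zhang (\cite{YZZ}).

We do not compute the localizations of these points. Rather, we make a certain Selmer group so small that any nonzero class in it has the localization we want, and we use Heegner points only to show that some nonzero class comes from a point. The method of shrinking Selmer groups is due to Kolyvagin (\cite{Kolyvagin}), and we use it in the form developed by Mazur and Rubin (\cite{MR-1}, \cite{MR-2}) and Howard (\cite{Howard}). The idea of representing Selmer classes by Heegner points over ramified extensions appears in the work of \c{C}iperiani and Wiles (\cite{CW}). Our way of propagating non-vanishing through norm relations is close to that of Kriz and Nordentoft (\cite{KN}).

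\section{Symbols and Assumptions}\label{symbols}

Throughout the paper, $\ell\geq5$ is a prime, $E_1$ and $E_2$ are elliptic curves over $\Q$, and $X=E_1\times E_2$.

\begin{assumption}\label{main assumption}
For $i=1,2$, the following hold.
\begin{enumerate}[(a)]
\item $E_i$ has good supersingular reduction at $\ell$.
\item There is a prime $r_i$ at which $E_i$ has multiplicative reduction with $\ell\nmid\ord_{r_i}j(E_i)$, and at which $E_{3-i}$ has good reduction.
\end{enumerate}
\end{assumption}

\begin{example}\label{existence}
For $\ell=5$, take $E_i:y^2=x^3+5x+i$. The discriminants are $-2^4\cdot17\cdot31$ and $-2^9\cdot19$, and we can take $r_1=17$ and $r_2=19$. For general $\ell$, there is a supersingular elliptic curve over $\F_\ell$. Once distinct primes $r_1,r_2\nmid 6\ell$ are fixed, Assumption~\ref{main assumption} can be ensured by congruences modulo $\ell r_1^2r_2^2$ on the Weierstrass coefficients. Thus suitable pairs exist for every $\ell\geq5$.
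\end{example}

\begin{notation}
Let $\Omega$ be a field of characteristic $0$.
\begin{enumerate}[(a)]
\item For $P\in E_1(\Omega)$ and $Q\in E_2(\Omega)$, we set
\[ \{P,Q\}=[(P,Q)]-[(P,0)]-[(0,Q)]+[(0,0)]\in\CH_0(X_\Omega).\]
This is the exterior product of $[P]-[0]$ and $[Q]-[0]$, so it is bilinear.
\item $\Sy(\Omega)$ is the subspace of $\CH_0(X_\Omega)/\ell$ spanned by these symbols.
\item For a finite extension $L/\Omega$, we write $N_{L/\Omega}$ for the push-forward of cycles. We let $T(\Omega)$ be the subspace of $\CH_0(X_\Omega)/\ell$ spanned by $N_{L/\Omega}\Sy(L)$ for all such $L$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{image}
Let $\Omega$ be a subfield of a solvable Galois extension of $\Q$, possibly of infinite degree. The image of $G_\Omega$ in $\operatorname{Aut}(T_\ell E_1)\times\operatorname{Aut}(T_\ell E_2)$ contains $\SL_2(\Z_\ell)\times\SL_2(\Z_\ell)$. In particular, $E_i(\Omega)[\ell]=0$.
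\end{lemma}

\begin{proof}
By Tate's uniformization, some element of the inertia group at $r_1$ acts as $(u,1)$, where $u$ is unipotent and nontrivial modulo $\ell$. The module $E_1[\ell]$ is irreducible because the reduction at $\ell$ is supersingular. So the image of $G_\Q$ on $E_1[\ell]$ contains $\SL_2(\F_\ell)$ (\cite{Serre-2}, Propositions~12 and~15). The conjugates of $(u,1)$ therefore generate a closed subgroup of $\SL_2(\Z_\ell)\times1$ which maps onto $\SL_2(\F_\ell)$.

For $\ell\geq5$, no proper closed subgroup of $\SL_2(\Z_\ell)$ maps onto $\SL_2(\F_\ell)$ (\cite{Serre-1}, IV, 3.4). By this fact and symmetry, the claim holds for $\Omega=\Q$. The same fact shows that $\SL_2(\Z_\ell)$ is topologically perfect, and the general case follows.
\end{proof}

\section{Hilbert symbols, and Kato's reciprocity law}\label{Kato}

Here we collect the tools for the local part. Let $\cK$ be a finite extension of $\Q_\ell$, containing a fixed primitive $\ell$-th root of unity. Its valuation $\nu$ is normalized by $\nu(\ell)=1$. By a \emph{valued extension} of $\cK$ we mean a henselian discretely valued field $\Omega\supset\cK$ whose valuation, also written $\nu$, extends that of $\cK$. Its residue field may be imperfect.

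We recall two consequences of Hensel's lemma. In a valued extension, $1-z$ is an $\ell$-th power if $\nu(z)>\ell/(\ell-1)$. If $z\in\cK$ and $\nu(z)=\ell/(\ell-1)$, then $\cK(\sqrt[\ell]{1-z})/\cK$ is unramified, and it is nontrivial for some such $z$.

For nonzero elements $a,b$ of a field $\Omega\supset\cK$, let $(a,b)\in\Br(\Omega)[\ell]=H^2(\Omega,\mu_\ell)$ be the class of the cyclic algebra. The following computation is standard (compare \cite{BK}, Section~4).

\begin{lemma}\label{Steinberg}
Let $x,y$ be elements of positive valuation in a valued extension $\Omega$ of $\cK$.
\begin{enumerate}[(a)]
\item If $\nu(xy)>\ell/(\ell-1)$, then $(1-x,1-y)=0$.
\item Suppose that $\Omega=\cK$, that $\nu(xy)=\ell/(\ell-1)$, that $1-xy$ is not an $\ell$-th power, and that $\nu(x)\notin\ell\cdot\nu(\cK^\times)$. Then $(1-x,1-y)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $xy\neq0$. Put $w=1-xy$. The elements $(1-x)/w$ and $x(1-y)/w$ add up to $1$, so their symbol vanishes. Since $(1-x,x)=0$, this gives
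\[ (1-x,1-y)=(w,x)+(1-x,w)+(w,1-y)-(w,w).\]
In case (a), $w$ is an $\ell$-th power. In case (b), $\cK(\sqrt[\ell]w)/\cK$ is unramified of degree $\ell$. Units are norms from this extension, and $x$ is not. So only the first term on the right survives, and it is nonzero.
\end{proof}

Next, let $\mathcal C$ be a normal integral scheme of dimension $2$, projective and flat over $\OO_\cK$, with generic fiber $C$. A point $\xi$ of codimension $1$ of $\mathcal C$ is of one of two kinds. It is \emph{horizontal} if it is a closed point of $C$. Then its residue field $\kappa(\xi)$ is a local field, and $\xi$ specializes to a unique closed point of $\mathcal C$. Otherwise it is \emph{vertical}, and $\kappa(\xi)$ is a global field of characteristic $\ell$.

For a closed point $y$ in the closure of $\xi$, we define $\inv_y:\Br(\kappa(\xi))\to\Q/\Z$ as follows. It is the invariant of local class field theory if $\xi$ is horizontal. It is the sum of the local invariants at the places of $\kappa(\xi)$ centered at $y$ if $\xi$ is vertical.

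\begin{theorem}[\cite{Kato-1}, Proposition~1.7; see also \cite{JSS}]\label{reciprocity}
There are residue maps $\partial_\xi:H^3(\cK(C),\mu_\ell^{\otimes2})\to\Br(\kappa(\xi))[\ell]$ which, with a suitable choice of signs, have the following properties.
\begin{enumerate}[(a)]
\item $\partial_\xi$ factors through the cohomology of the henselization of $\cK(C)$ at $\xi$.
\item If $\xi$ is horizontal, $a,b$ are units at $\xi$, and $h\in\cK(C)^\times$, then
\[ \partial_\xi\big((a,b)\cup h\big)=\ord_\xi(h)\cdot(a(\xi),b(\xi)).\]
\item For every closed point $y$ and every class $\beta$, we have $\sum_{\xi}\inv_y\partial_\xi\beta=0$, where $\xi$ runs over the points of codimension $1$ whose closure contains $y$.
\end{enumerate}
\end{theorem}

\section{Supersingular reduction, and lower bounds for local Chow groups}\label{local}

\subsection{Constructing the approximate torsors}

Let $\mathcal E$ be the smooth Weierstrass model over $\Z_\ell$ of one of the curves $E_i$. Let $\bar E$ be its special fiber, and let $z$ be the usual parameter of its formal group. We cover $\mathcal E$ by two affine open sets $U$ and $U'$, with the zero section contained in $U$.

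\begin{lemma}\label{charts}
There are $a\in\OO(U)$, $a'\in\OO(U')$ and $\eta\in\OO(U\cap U')$ such that
\[ a-a'\equiv\eta^\ell\pmod\ell,\]
and such that the expansion of $a$ along the zero section lies in $z\cdot\Z_\ell[[z]]^\times$.
\end{lemma}

\begin{proof}
Choose $\eta$ whose reduction $\bar\eta$ represents a nonzero class in $H^1(\bar E,\OO)$. As $\bar E$ is supersingular, Frobenius kills this class. So $\bar\eta^\ell=\bar a-\bar a'$ for some $a$ and $a'$. After subtracting a constant from both, we may assume that $a$ vanishes on the zero section.

The forms $d\bar a$ and $d\bar a'$ glue to a regular differential on $\bar E$. If it were zero, then $\bar a$ and $\bar a'$ would be $\ell$-th powers of regular functions, and $\bar\eta$ would be a coboundary. Hence it is nonzero, and so it vanishes nowhere. Thus the coefficient of $z$ in $a$ is a unit.
\end{proof}

Let $\Exp(Z)=\sum_{j=0}^{\ell-1}Z^j/j!\in\Z_\ell[Z]$. We have
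\begin{align*}
\Exp(Z+Z')&\equiv\Exp(Z)\Exp(Z')\pmod{(Z,Z')^\ell},\\
\Exp(Z^\ell)&\equiv\Exp(Z)^\ell\pmod{\ell Z}.
\end{align*}
For $t\in\cK^\times$ with $\nu(t)>0$, consider the function $\Exp(t^\ell a)$ on $U_{\OO_\cK}$ and the function $\Exp(t^\ell a')$ on $U'_{\OO_\cK}$. We call them the \emph{local functions} attached to $t$. They are congruent to $1$ modulo $t^\ell$. On the overlap, Lemma~\ref{charts} and the two congruences above give
\begin{equation}\label{overlap}
\Exp(t^\ell a)\equiv\Exp(t^\ell a')\cdot\Exp(t\eta)^\ell\pmod{(\ell t,\ t^{\ell^2})}.
\end{equation}

Now fix $t_1,t_2\in\cK^\times$ with
\begin{equation}\label{theta}
\nu(t_1)=\nu(t_2)=\theta>\frac1{\ell^2-1}.
\end{equation}

\begin{definition}
Let $\Omega$ be a valued extension of $\cK$, and let $x=(P_1,P_2)\in X(\Omega)$. For $i=1,2$, let $g_i$ be a local function on $\mathcal E_i$ attached to $t_i$ whose chart contains the $\OO_\Omega$-point $P_i$. We set
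\[ \alpha(x)=(g_1(P_1),g_2(P_2))\in\Br(\Omega)[\ell].\]
\end{definition}

\begin{proposition}\label{well-defined}
$\alpha(x)$ does not depend on the choice of charts.
\end{proposition}

\begin{proof}
By (\ref{overlap}), a change of chart multiplies one entry of the symbol by an $\ell$-th power and by an element $1-u$ with $\nu(u)\geq\min(1+\theta,\ell^2\theta)$. The other entry is $1-u'$ with $\nu(u')\geq\ell\theta$. By (\ref{theta}), both $1+(\ell+1)\theta$ and $\ell(\ell+1)\theta$ exceed $\ell/(\ell-1)$. So Lemma~\ref{Steinberg}(a) applies.
\end{proof}

\subsection{Linear forms on zero-cycles}

\begin{proposition}\label{linear form}
There is a homomorphism $\Phi_{t_1,t_2}:\CH_0(X_\cK)/\ell\to\Q/\Z$ which sends each closed point $x$ to $\inv_{\kappa(x)}\alpha(x)$.
\end{proposition}

\begin{proof}
Let $C$ be the normalization of an integral curve in $X_\cK$, and let $h\in\cK(C)^\times$. A finite extension of local fields multiplies the invariant by its degree. So what we have to prove is
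\begin{equation}\label{goal}
\sum_{x}\ord_x(h)\cdot\inv_{\kappa(x)}\alpha(x)=0,
\end{equation}
where $x$ runs over the closed points of $C$, regarded as $\kappa(x)$-points of $X$.

Let $\mathcal C$ be the normalization of the closure of our curve in $(\mathcal E_1\times\mathcal E_2)_{\OO_\cK}$. For each closed point $y$ of $\mathcal C$, choose charts containing the images of $y$. The corresponding local functions pull back to units $g_1,g_2$ of $\OO_{\mathcal C,y}$. Put $\alpha_y=(g_1,g_2)\in\Br(\cK(C))[\ell]$.

Let $\xi$ be a vertical point, and let $\Omega_\xi$ be the henselization of $\cK(C)$ at $\xi$. If $y$ lies in the closure of $\xi$, then the restriction of $\alpha_y$ to $\Omega_\xi$ is the value of $\alpha$ at the tautological point of $X(\Omega_\xi)$. By Proposition~\ref{well-defined} and Theorem~\ref{reciprocity}(a), the class
\[ \beta_\xi=\partial_\xi(\alpha_y\cup h)\in\Br(\kappa(\xi))\]
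is independent of $y$. Parts (b) and (c) of Theorem~\ref{reciprocity}, applied to $\alpha_y\cup h$, give
\[ \sum_{x\text{ specializing to }y}\ord_x(h)\cdot\inv_{\kappa(x)}\alpha(x)
=-\sum_{\xi\text{ vertical},\ y\in\overline{\{\xi\}}}\inv_y\beta_\xi .\]
We add these equations over all $y$. On the left we get the sum in (\ref{goal}). On the right, each $\xi$ contributes the sum of all the local invariants of a Brauer class of the global field $\kappa(\xi)$, which is zero.
\end{proof}

\begin{proposition}\label{local bound}
Let $\cF/\Q_\ell$ be a finite extension with ramification index $e$ and residue degree $f$. Then
\[ \dim_{\F_\ell}\Sy(\cF)\geq f\left\lfloor\frac{e-1}{\ell+1}\right\rfloor .\]
\end{proposition}

\begin{proof}
Let $J=\lfloor(e-1)/(\ell+1)\rfloor$, and let $\mathfrak m$ be the maximal ideal of $\OO_\cF$. Fix a point $Q\in\hat E_2(\mathfrak m)$ with $\nu(z(Q))=1/e$. We first show:
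\begin{equation}\label{claim}
\text{if }P\in\hat E_1(\mathfrak m)\text{ and }\nu(z(P))=\frac{\ell j-1}e\text{ with }1\leq j\leq J,\text{ then }\{P,Q\}\neq0\text{ in }\Sy(\cF).
\end{equation}

Let $\cK$ be a ramified quadratic extension of $\cF(\mu_\ell)$. Its degree over $\cF$ is prime to $\ell$. Its value group contains
\[ \theta=\frac12\left(\frac1{\ell-1}-\frac je\right),\]
and $\theta>1/(\ell^2-1)$ because $j/e<1/(\ell+1)$. Take $t_1,t_2\in\cK$ of valuation $\theta$. We use the chart $U$ on both curves, and write $a_1,a_2$ for the functions of Lemma~\ref{charts}. The local functions equal $1$ at the origin, so
\[ \Phi_{t_1,t_2}(\{P,Q\})=\inv_\cK(1-x,1-y),\]
where $1-x=\Exp(t_1^\ell a_1(P))$ and $1-y=\Exp(t_2^\ell a_2(Q))$. By Lemma~\ref{charts},
\[ \nu(x)=\ell\theta+\frac{\ell j-1}e,\qquad \nu(y)=\ell\theta+\frac1e .\]
Hence $\nu(xy)=\ell/(\ell-1)$ and $\nu(x)\notin\ell\cdot\nu(\cK^\times)$.

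If we multiply $t_1$ by a unit $u$, then $xy$ is multiplied by $u^\ell$, up to terms of higher valuation. The residue class of $u^\ell$ is an arbitrary nonzero class. So we can choose $t_1$ in such a way that $1-xy$ is not an $\ell$-th power. Then Lemma~\ref{Steinberg}(b) shows that $\{P,Q\}$ is nonzero modulo $\ell$ over $\cK$, and hence over $\cF$. This proves (\ref{claim}).

For each $j$ with $1\leq j\leq J$, choose $f$ points $P_{j,1},\dots,P_{j,f}$ which give an $\F_\ell$-basis of $\hat E_1(\mathfrak m^{\ell j-1})/\hat E_1(\mathfrak m^{\ell j})$. Let $P$ be a nontrivial combination of all these points with coefficients in $\{0,\dots,\ell-1\}$. Then $P$ satisfies the hypothesis of (\ref{claim}), where $j$ is the least index which occurs. Thus the $fJ$ symbols $\{P_{j,n},Q\}$ are linearly independent.
\end{proof}

\section{Heegner Points, Kolyvagin's Primes, and Failure of Finite Generation}\label{global}

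Let $F$ be a totally real finite Galois extension of $\Q$ with solvable Galois group. Our aim is to show that the local symbols at the primes above $\ell$ come from $T(F)$. We write $\hat F$ for the ring of finite adeles of $F$, and likewise for other fields and algebras.

\subsection{Auxiliary choices, and the Heegner points}

Let $\cN_i$ be the conductor of $E_i$ over $F$. By weak approximation we can choose a totally imaginary quadratic extension $K/F$ as follows.
\begin{enumerate}[(K1)]
\item Every prime above $\ell$ is inert.
\item If $[F:\Q]$ is odd, all the primes dividing $\cN_1\cN_2$ split. If $[F:\Q]$ is even, one prime above $r_1$ and one prime above $r_2$ are inert, and the other primes dividing $\cN_1\cN_2$ split.
\item Some finite prime not above $\ell$ is ramified. In particular, $\mu_\ell\not\subset K$.
\end{enumerate}
Note that Lemma~\ref{image} applies to the maximal abelian extension $K^{ab}$ of $K$.

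Choose an odd rational prime $s$, prime to $\ell\cN_1\cN_2$, which splits completely in $K$. Let $\fs$ be a prime of $F$ above it. Let $G$ be the Galois group over $K$ of the union of the ring class fields of conductor $\fs^n$, and let $G_0$ be its torsion subgroup. Then $G/G_0\cong\Z_s$. The characters of $G/G_0$ are trivial on $\hat F^\times$, because $\hat F^\times$ has finite image in $G$. For large $n$, those of conductor exactly $\fs^n$ are the characters of one fixed order, so they are Galois conjugate.

The curve $E_i$ is modular over $F$ by \cite{BCDT} and cyclic base change (\cite{Langlands}). Its conductor, the discriminant of $K/F$, and $\fs$ are pairwise coprime. By (K2), the number of places of $F$ which are either real, or inert in $K$ and divide $\cN_i$ to an odd power, is odd. These are the hypotheses of the following theorem.

\begin{theorem}[\cite{CV}, Lemma~1.1 and Theorem~1.5]\label{CV}
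For $i=1,2$ and every sufficiently large $n$, there is a character $\psi'$ of $G/G_0$ of conductor $\fs^n$ such that $L(E_i/K,\psi',\cdot)$ has sign $-1$ and a simple zero at the center.
\end{theorem}

Let $\Sigma_0$ be the set of primes of $K$ which divide $\fs\cN_1\cN_2$ and are split over $F$. Each $w\in\Sigma_0$ has an infinite decomposition group in $G$. For $w\mid\fs$ this is true of the inertia group. For $w\nmid\fs$, if the Frobenius had finite order, then some power of $w$ would be generated by an element of $F$, which is impossible for a split prime.

\begin{notation}
\begin{enumerate}[(a)]
\item We fix a character $\psi$ of $G/G_0$ of conductor $\fs^n$, with values in $\overline\Q\subset\overline\Q_\ell$. We take $n$ so large that Theorem~\ref{CV} holds for both curves, and that the order of $\psi|_{G_{K_w}}$ exceeds $\#\operatorname{GL}_2(\F_\ell)$ for every $w\in\Sigma_0$.
\item $\OO=\Z_\ell[\psi]$ is an unramified extension of $\Z_\ell$, and $\kappa$ is its residue field.
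\item We set $\psi_1=\psi$, $\psi_2=\psi^{-1}$, and $M_i=E_i[\ell]\otimes\kappa(\psi_i)$. The Tate dual of $M_i$ is $M_i^*=E_i[\ell]\otimes\kappa(\psi_i^{-1})$.
\end{enumerate}
\end{notation}

For $w\in\Sigma_0$, some element of $G_{K_w}$ acts on $M_i$ and on $M_i^*$ by nontrivial scalars. Local duality and the Euler characteristic formula then give
\begin{equation}\label{vanishing}
H^j(K_w,M_i)=0\qquad(w\in\Sigma_0,\ j\geq0).
\end{equation}
We will also use the following remark repeatedly. A character of $G_K$ which is trivial on $\hat F^\times$, and unramified at an inert prime, is trivial on the decomposition group of that prime.

Suppose we are given a finite set $S$ of primes of $F$, and an open subgroup $V=\prod V_v$ of $\hat\OO_K^\times$ with $V_v=\OO_{K,v}^\times$ for $v\notin S$. Let $\fn$ be a squarefree product of inert primes outside $S$. We obtain $V_\fn$ from $V$ by replacing $V_\fq$ with $(\OO_{F,\fq}+\fq\OO_{K,\fq})^\times$ for each $\fq\mid\fn$. We let $H_\fn/K$ be the abelian extension with Galois group $\hat K^\times/K^\times\hat F^\times V_\fn$. We write $a_\fq(E_i)$ for the trace of Frobenius at the prime $\fq$ of $F$.

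\begin{proposition}\label{Heegner}
We can choose $S$ and $V$, with $\psi(V)=1$ and with $S$ containing the primes dividing $\ell\fs\cN_1\cN_2$, and points $y_i(\fn)\in E_i(H_\fn)\otimes\Z_{(\ell)}$, such that
\begin{enumerate}[(a)]
\item $Y_i=\sum_{\sigma\in\Gal(H_1/K)}\psi_i(\sigma)\,\sigma y_i(1)$ is a nonzero element of $E_i(H_1)\otimes\OO$,
\item $\Tr_{H_\fn/H_1}y_i(\fn)=\prod_{\fq\mid\fn}a_\fq(E_i)\cdot y_i(1)$ for every $\fn$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $i$, and take $\psi'$ as in Theorem~\ref{CV}. We apply the Gross--Zagier formula together with the theorem of Tunnell and Saito (\cite{YZZ}, Theorems~1.2 and~1.3). They give a quaternion algebra $B\supset K$ over $F$, and a parametrization of $E_i$ by a Shimura curve of some level $\mathcal U\subset\hat B^\times$, under which the CM point attached to $K$ has nonzero $\psi'$-component.

Evaluating the parametrization at the translates of this CM point, we get a function
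\[ y:\hat B^\times/\hat F^\times\mathcal U\to E_i(K^{ab})\otimes\Z_{(\ell)}.\]
The target is torsion-free by Lemma~\ref{image}, so identities in it can be checked after tensoring with $\Q$. By Shimura's reciprocity law, $\sigma_ty(g)=y(tg)$ for $t\in\hat K^\times$, with a suitable normalization $t\mapsto\sigma_t$ of the Artin map. Also, $y$ is an eigenfunction of $T_\fq$ with eigenvalue $a_\fq(E_i)$ for almost all $\fq$.

Take $V$ inside $\ker\psi$ and inside the groups $\mathcal U$ for both curves. Take $S$ so large that for $\fq\notin S$ the statement about $T_\fq$ holds, and $\mathcal U$ has a factor $\mathcal U_\fq\cong\operatorname{GL}_2(\OO_{F,\fq})$ containing $\OO_{K,\fq}^\times$. Put $y_i(1)=y(1)$. Since $\psi_i$ is Galois conjugate to $\psi'$ and to its inverse, we get (a).

Let $g_\fn$ have the component $\operatorname{diag}(\pi_\fq,1)$ at each $\fq\mid\fn$, where $\pi_\fq$ is a uniformizer, and the component $1$ elsewhere. As $\fq$ is inert, $\OO_{K,\fq}^\times$ permutes transitively the cosets which define $T_\fq$, with stabilizer $(\OO_{F,\fq}+\fq\OO_{K,\fq})^\times$. So $y(g_\fn)$ is defined over $H_\fn$, and
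\[ \sum_{t\in V/V_\fn}\sigma_ty(g_\fn)=\prod_{\fq\mid\fn}a_\fq(E_i)\cdot y(1).\]
Let $u_\fn$ be the order of the kernel of the surjection $V/V_\fn\to\Gal(H_\fn/H_1)$. Then $y_i(\fn)=u_\fn y(g_\fn)$ satisfies (b).
\end{proof}

\subsection{Kolyvagin's primes, and small Selmer groups}

Let $m\geq2$ be an integer. We will specify it in Section~\ref{cycles}.

\begin{definition}
A prime $\fq\notin S$ of $F$ is \emph{of type $i$} if it is inert in $K$, and
\[ \mathbf N\fq\equiv-1,\qquad a_\fq(E_i)\equiv\ell,\qquad a_\fq(E_{3-i})\equiv1\pmod{\ell^m}.\]
\end{definition}

Let $\fq$ be of type $i$. Its Frobenius over $F$ has characteristic polynomial $Z^2-1$ on $E_i[\ell]$, and $Z^2-Z-1$ on $E_{3-i}[\ell]$. The second polynomial does not vanish at $\pm1$. Hence $E_{3-i}(K_\fq)[\ell]=0$, and
\begin{equation}\label{silent}
H^1(K_\fq,M_{3-i})=0.
\end{equation}
On the other hand, $G_{K_\fq}$ acts trivially on $M_i$. So $H^1(K_\fq,M_i)=\Hom(K_\fq^\times,M_i)$ is the direct sum of the unramified subspace and the \emph{transverse} subspace $\Hom(K_\fq^\times/F_\fq^\times,M_i)$. Each of them has dimension $2$ over $\kappa$.

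\begin{definition}
Let $\fn$ be a squarefree product of primes of type $i$. We let $\Sel_\fn(M_i)$ be the space of classes in $H^1(K,M_i)$ which
\begin{enumerate}[(a)]
\item are transverse at the primes dividing $\fn$,
\item lie in the Kummer image of $E_i(K_w)\otimes\kappa$ at every inert prime $w\nmid\fn$,
\item are unramified at all the other finite primes.
\end{enumerate}
\end{definition}

Condition (b) makes sense because $\psi$ is trivial at $w$, and it is the unramified condition for almost all $w$. So these spaces have finite dimension. We put
\[ W_i=\bigoplus_{v\mid\ell}E_i(K_v)\otimes\kappa,\]
and we fix an embedding $\overline K\to\overline K_v$ for each $v\mid\ell$. This gives a map $\loc:\Sel_\fn(M_i)\to W_i$.

\begin{lemma}\label{Chebotarev}
Let $c_0\in H^1(K,M_i)$ be nonzero, and let $c_1^*,c_2^*\in H^1(K,M_i^*)$ be linearly independent. There are infinitely many primes of type $i$ at which $c_0$ is nonzero and $c_1^*,c_2^*$ are linearly independent.
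\end{lemma}

\begin{proof}
Write $M=M_i$. By Lemma~\ref{image}, we can multiply a complex conjugation by an element of $G_K$ to get $\tau\in G_F\smallsetminus G_K$ which acts on $T_\ell E_i$ and $T_\ell E_{3-i}$ by
\[ \begin{pmatrix}0&1\\1&\ell\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&1\end{pmatrix}.\]
The field $K_\psi$ cut out by $\psi$ is dihedral over $F$. So conjugation by $\tau$ inverts $\psi$, and $\tau^2$ acts trivially on $M$. Conjugation by $\tau$ therefore gives a $\kappa$-linear isomorphism $H^1(K,M^*)\cong H^1(K,M)$, compatible with localization at inert primes. Thus we may replace $c_1^*,c_2^*$ by independent classes $c_1,c_2\in H^1(K,M)$. Let $D$ be the span of $c_0,c_1,c_2$, lifted linearly to a space of cocycles.

Let $K'=K_\psi(E_1[\ell^m],E_2[\ell^m])$. By Lemma~\ref{image}, a central element of $\Gal(K'/K)$ acts on $M$ as $-1$. So $H^1(K'/K,M)=0$, and $D$ injects into $\Hom(G_{K'},M)$. Let $M'$ denote $M$ with $\sigma\in G_K$ acting as $\tau^{-1}\sigma\tau$. Consider the $G_K$-equivariant homomorphism
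\[ G_{K'}\to\Hom_\kappa(D,M)\oplus\Hom_\kappa(D,M'),\qquad g\mapsto\big(c\mapsto c(g),\ c\mapsto c(\tau^{-1}g\tau)\big).\]
The modules $M$ and $M'$ are absolutely irreducible. They are not isomorphic, since their determinants differ by $\psi^{\pm4}\neq1$. So every proper $\kappa[G_K]$-submodule of the target is killed by evaluation at some nonzero $c\in D$ on one of the two summands. It follows that the image spans the target over $\kappa$.

For $g\in G_{K'}$, define $\delta_g\in\Hom_\kappa(D,M)$ by
\[ \delta_g(c)=c((\tau g)^2)=c(\tau^2)+c(\tau^{-1}g\tau)+c(g).\]
By what we have just shown, the maps $\delta_g$ form a coset of an $\F_\ell$-subspace which contains a $\kappa$-basis of $\Hom_\kappa(D,M)$. Fix a nonzero linear form $\mu$ on $M$. Then
\[ \delta\mapsto\mu(\delta(c_0))\cdot\det(\delta(c_1),\delta(c_2))\]
is a nonzero polynomial of degree $3<\ell$. So it does not vanish at $\delta_g$ for some $g$.

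Take a finite Galois extension of $F$ containing $K'$ through which our cocycles factor. By Chebotarev's theorem, infinitely many primes of $F$ have Frobenius $\tau g$ in it. Almost all of them are of type $i$, and localization at such a prime is given on $D$ by $\delta_g$.
\end{proof}

\begin{proposition}\label{shrink}
Let $\lambda:W_i\to\kappa$ be a nonzero linear form. There is a product $\fn$ of at most $\dim\Sel_1(M_i)$ distinct primes of type $i$ such that $\lambda\circ\loc$ is injective on $\Sel_\fn(M_i)$.
\end{proposition}

\begin{proof}
Let $Z_\fn$ be the kernel of $\lambda\circ\loc$ on $\Sel_\fn(M_i)$. It is a Selmer group whose condition at the primes above $\ell$, taken together, is $\ker\lambda$. Let $Z_\fn^*\subset H^1(K,M_i^*)$ be the Selmer group for the orthogonal conditions.

We compare their dimensions by Poitou--Tate duality, in the form of the Greenberg--Wiles formula (\cite{NSW}, Theorem~8.7.9). The modules $M_i$ and $M_i^*$ have no $G_K$-invariants. So $\dim Z_\fn-\dim Z_\fn^*$ is the sum, over all places, of the dimensions of the local conditions minus those of the local invariants. The finite primes not above $\ell$ contribute $0$. The complex places contribute $-[K:\Q]$. The primes above $\ell$ contribute $[K:\Q]-1$, because $W_i$ would contribute $[K:\Q]$ and $\ker\lambda$ is a hyperplane in it. Hence
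\[ \dim Z_\fn^*=\dim Z_\fn+1.\]

Suppose $Z_\fn\neq0$. Choose a nonzero $c_0\in Z_\fn$ and independent classes $c_1^*,c_2^*\in Z_\fn^*$. Let $\fq\nmid\fn$ be given by Lemma~\ref{Chebotarev}. The localizations of $c_1^*$ and $c_2^*$ span the unramified subspace of $H^1(K_\fq,M_i^*)$. By global reciprocity, the localization at $\fq$ of any $c\in Z_{\fn\fq}$ is orthogonal to them, so it is unramified. It is also transverse, so it is zero. Therefore $Z_{\fn\fq}$ is a subspace of $Z_\fn$ which does not contain $c_0$. We start from $\fn=1$, and repeat this step until $Z_\fn=0$.
\end{proof}

\subsection{Constructing the global zero-cycles}\label{cycles}

Choose an integer $n_0\geq0$ such that, for $i=1,2$, the element $Y_i$ of Proposition~\ref{Heegner} is not divisible by $\ell^{n_0+1}$ in $E_i(H_1)\otimes\OO$. Let $d_i=\dim\Sel_1(M_i)$. None of these numbers depends on $m$, and we now set
\[ m=2n_0+d_1+d_2+2.\]

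For $i=1,2$, let $\fn_i$ be a product of at most $d_i$ distinct primes of type $i$, and let $\fn=\fn_1\fn_2$. Given a character $\chi$ of $G_K$ of $\ell$-power order, we use the following notation. We put $\chi_1=\chi$ and $\chi_2=\chi^{-1}$. We let $L/K$ be the cyclic extension cut out by $\psi\chi$. We let $R=\OO[\chi]$, a discrete valuation ring with residue field $\kappa$.

\begin{proposition}\label{points}
There is a character $\chi$ of $\ell$-power order, trivial on $\hat F^\times$ and ramified exactly at the primes dividing $\fn$, with the following property. For $i=1,2$, there is $\mathbf P_i\in E_i(L)\otimes R$ whose image in $E_i(L)\otimes\kappa$ is nonzero, and which satisfies
\begin{equation}\label{eigen}
\sigma\mathbf P_i=(\psi_i\chi_i)(\sigma)^{-1}\mathbf P_i\qquad(\sigma\in G_K).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{image}, $E_i(L)\otimes R$ is a free $R$-module of finite rank. So it suffices to find nonzero solutions of (\ref{eigen}) in $E_i(H_\fn)\otimes R$: they are defined over $L$, and we can divide them by a power of a uniformizer. If $\fn=1$, we take $\chi=1$ and the solutions $Y_i$. Assume $\fn\neq1$.

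For each $\fq\mid\fn$, choose a character of order $\ell^m$ of the cyclic group $(\OO_K/\fq)^\times/(\OO_F/\fq)^\times$. Their product is a character of $\hat\OO_K^\times$. If $u\in\hat\OO_K^\times\cap K^\times\hat F^\times$, then $u/\bar u$ is a root of unity of $K$. By (K3), some power of $u$ with exponent prime to $\ell$ lies in $\hat\OO_F^\times$, so our character kills $u$. It therefore extends to a character $\chi_0$ of $\Gal(H_\fn/K)$ of $\ell$-power order. For $0\leq j<m$, the character $\chi_0^{\ell^j}$ is ramified exactly at the primes dividing $\fn$.

Write $\chi_0(\sigma)=\zeta^{n(\sigma)}$, where $\zeta$ has the same order as $\chi_0$ and $n(\sigma)\geq0$. Consider the polynomial
\[ \Theta_i(Z)=\sum_{\sigma\in\Gal(H_\fn/K)}\psi_i(\sigma)\,\sigma y_i(\fn)\cdot Z^{n(\sigma)},\]
with coefficients in the free $\OO$-module $E_i(H_\fn)\otimes\OO$. By the norm relation,
\[ \Theta_i(1)=\prod_{\fq\mid\fn}a_\fq(E_i)\cdot Y_i.\]
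Here $a_\fq(E_i)$ has $\ell$-adic valuation $1$ if $\fq\mid\fn_i$, and $0$ otherwise. Since $E_i(H_\fn)[\ell]=0$, the element $Y_i$ does not become more divisible over $H_\fn$. So $\Theta_i(1)$ is not divisible by $\ell^{n_0+d_i+1}$.

The cyclotomic polynomials of the orders $\ell,\ell^2,\dots$ are monic and irreducible over $\OO$, and they take the value $\ell$ at $1$. Thus at most $n_0+d_i$ of them divide $\Theta_i$. The roots of unity $\zeta^{\ell^j}$ with $0\leq j<m$ have distinct orders greater than $1$. By our choice of $m$, there is such a $j$ for which $\Theta_1(\zeta^{\ell^j})$ and $\Theta_2(\zeta^{-\ell^j})$ are both nonzero. These two elements solve (\ref{eigen}) for $\chi=\chi_0^{\ell^j}$.
\end{proof}

Let $\bar P_i\in E_i(L)\otimes\kappa$ be the image of $\mathbf P_i$. By (\ref{eigen}), its Kummer class is a nonzero element of $H^1(L,M_i)^{\Gal(L/K)}$. Since $E_i(L)[\ell]=0$, it is the restriction of a unique nonzero class $c_i\in H^1(K,M_i)$.

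\begin{proposition}\label{in Selmer}
We have $c_i\in\Sel_{\fn_i}(M_i)$.
\end{proposition}

\begin{proof}
An inert prime not dividing $\fn$ splits completely in $L/K$, so $c_i$ lies in the Kummer image there. At the primes of $\Sigma_0$ and the primes dividing $\fn_{3-i}$ there is nothing to check, by (\ref{vanishing}) and (\ref{silent}). The remaining primes not dividing $\fn_i$ are prime to $\ell\cN_i$ and unramified in $L/K$, so $c_i$ is unramified at them.

Now let $\fq\mid\fn_i$, and let $\mathfrak Q$ be a prime of $L$ above $\fq$, with residue field $\F_{\mathfrak Q}$. Inertia acts trivially on the points of the reduced curve $\tilde E_i$, and $\chi$ is ramified at $\fq$. So by (\ref{eigen}), the image of $\mathbf P_i$ in $\tilde E_i(\F_{\mathfrak Q})\otimes R$ is killed by $\zeta'-1$, for some root of unity $\zeta'\neq1$ of $\ell$-power order. This module is a direct sum of modules $R/\ell^a$ with $a\geq1$, and $\zeta'-1$ has smaller valuation than $\ell$. Hence the image of $\mathbf P_i$ is divisible by a uniformizer of $R$.

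It follows that $\bar P_i$ vanishes in $\tilde E_i(\F_{\mathfrak Q})\otimes\kappa=E_i(L_{\mathfrak Q})\otimes\kappa$. So the localization of $c_i$ at $\fq$ is a homomorphism which factors through $\Gal(L_{\mathfrak Q}/K_\fq)$. This group is a quotient of $K_\fq^\times/F_\fq^\times$, and thus $c_i$ is transverse at $\fq$.
\end{proof}

\begin{proposition}\label{approximation}
The image of $T(F)$ in $\bigoplus_{v\mid\ell}\CH_0(X_{F_v})/\ell$ contains $\bigoplus_{v\mid\ell}\Sy(F_v)$.
\end{proposition}

\begin{proof}
Let $\phi=\sum_v\phi_v$ be an $\F_\ell$-linear form on $\bigoplus_v\CH_0(X_{F_v})/\ell$ which is nonzero on $\bigoplus_v\Sy(F_v)$. It suffices to show that $\phi$ is nonzero on the image of $T(F)$. Define a $\kappa$-bilinear form $b$ on $W_1\times W_2$ by
\[ b\big((P_v)_v,(Q_v)_v\big)=\sum_{v\mid\ell}\phi_v\big(N_{K_v/F_v}\{P_v,Q_v\}\big).\]
It is nonzero, because $N_{K_v/F_v}\{P_v,Q_v\}=2\{P_v,Q_v\}$ for points defined over $F_v$.

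\emph{Step 1: the choice of $\fn_1$ and $\fn_2$.} Choose $w_2\in W_2$ with $b(\cdot,w_2)\neq0$. We apply Proposition~\ref{shrink} to this linear form, and obtain $\fn_1$. Then $\loc$ embeds $\Sel_{\fn_1}(M_1)$ in a line $\kappa w_1$ with $b(w_1,w_2)\neq0$. We apply Proposition~\ref{shrink} to $b(w_1,\cdot)$, and obtain $\fn_2$. Now take $\chi$, $L$, $\mathbf P_i$ and $c_i$ as above. The classes $c_1$ and $c_2$ are nonzero, so Proposition~\ref{in Selmer} gives $b(\loc c_1,\loc c_2)\neq0$.

The primes above $\ell$ split completely in $L/K$. Hence our fixed embeddings define maps $\loc:E_i(L)\otimes\kappa\to W_i$, and we have shown that
\begin{equation}\label{nonzero}
b(\loc\bar P_1,\loc\bar P_2)\neq0.
\end{equation}
For the same reason, $L\otimes_FF_v$ is a product of copies of $K_v$ indexed by $\Gal(L/K)$. So for $P\in E_1(L)$ and $Q\in E_2(L)$,
\begin{equation}\label{norm}
\phi\big(N_{L/F}\{P,Q\}\big)=\sum_{\sigma\in\Gal(L/K)}b(\loc\sigma P,\loc\sigma Q).
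\end{equation}

\emph{Step 2: $\bar P_1\otimes\bar P_2$ is a trace.} We claim that there are $P\in E_1(L)\otimes\kappa$ and $Q\in E_2(L)\otimes\kappa$ such that
\begin{equation}\label{trace}
\sum_{\sigma\in\Gal(L/K)}\sigma P\otimes\sigma Q=u\cdot\bar P_1\otimes\bar P_2\quad\text{with }u\in\kappa^\times,
\end{equation}
where the tensor products are over $\kappa$. Write $\Gal(L/K)=\Delta\times\langle\gamma\rangle$, where $\Delta$ has order prime to $\ell$, and $\gamma$ has order $\ell^r$. If $r=0$, we take $P=\bar P_1$ and $Q=\bar P_2$.

Suppose $r\geq1$. Put $\varpi_i=\chi_i(\gamma)^{-1}-1$ and $d=\ell^{r-1}(\ell-1)$, so that $R/\ell=\kappa[\varpi_i]/(\varpi_i^d)$. We expand
\[ \mathbf P_i\equiv\sum_{j=0}^{d-1}P_{i,j}\,\varpi_i^j\pmod\ell,\qquad P_{i,j}\in E_i(L)\otimes\kappa,\qquad P_{i,0}=\bar P_i.\]
By (\ref{eigen}), $\Delta$ acts on $P_{i,j}$ through $\psi_i^{-1}$, and $(\gamma-1)P_{i,j}=P_{i,j-1}$, where $P_{i,-1}=0$. Let $h=(\ell^r-1)/2$. Since $\ell\geq3$, we have $h\leq d-1$. We take $P=P_{1,h}$ and $Q=P_{2,h}$.

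The group $\Delta$ fixes $P\otimes Q$. Put $D_1=(\gamma-1)\otimes1$ and $D_2=1\otimes(\gamma-1)$. In characteristic $\ell$,
\[ \sum_{n=0}^{\ell^r-1}(\gamma\otimes\gamma)^n=(\gamma\otimes\gamma-1)^{2h}=(D_1+D_2+D_1D_2)^{2h}.\]
Every monomial in this expression has degree at least $2h$. So all of them kill $P\otimes Q$, except for $D_1^hD_2^h$. The coefficient of that monomial is $\binom{\ell^r-1}h\equiv(-1)^h\pmod\ell$. This proves (\ref{trace}), with $u=(-1)^h\#\Delta$.

By (\ref{nonzero}) and (\ref{trace}), the $\kappa$-bilinear extension of the form (\ref{norm}) is nonzero. So the form itself is nonzero, and $\phi$ does not vanish on $T(F)$.
\end{proof}

Combining Propositions~\ref{local bound} and~\ref{approximation}, we obtain:

\begin{theorem}\label{bound}
For every totally real finite Galois extension $F/\Q$ with solvable Galois group,
\[ \dim_{\F_\ell}\CH_0(X_F)/\ell\ \geq\ \dim_{\F_\ell}T(F)\ \geq\ \sum_{v\mid\ell}f_v\left\lfloor\frac{e_v-1}{\ell+1}\right\rfloor.\]
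\end{theorem}

\subsection{Chow groups over the cyclotomic $\Z_p$-extension}

Let $k_0=\Q(\mu_{\ell^2})^+$. Let $\Q_n$ be the layer of degree $p^n$ in the cyclotomic $\Z_p$-extension of $\Q$.

\begin{theorem}\label{surfaces}
Let $Y$ be $X$ or its Kummer K3 surface. Let $k/k_0$ be a finite extension of degree prime to $\ell$, and let $p\neq\ell$. For every $n\geq0$, the image of $\CH_0(Y_{k\Q_n})$ in $\CH_0(Y_{k_\infty})/\ell$ has dimension at least $\frac{\ell-3}2\,p^n$. In particular, $\CH_0(Y_{k_\infty})/\ell$ is infinite.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{bound} to $F=k_0\Q_n$. The prime $\ell$ is totally ramified in $k_0$ and unramified in $\Q_n$. So $e_v=\ell(\ell-1)/2$ and $\sum_{v\mid\ell}f_v=p^n$. Since $e_v-1=(\ell+1)(\ell-2)/2$, we get
\[ \dim T(F)\geq\frac{\ell-3}2\,p^n.\]
The field $k_\infty$ is a union of finite extensions of $F$ of degree prime to $\ell$. Pull-back followed by push-forward is multiplication by the degree, so $\CH_0(Y_F)/\ell$ injects into $\CH_0(Y_{k_\infty})/\ell$. This proves the claim for $Y=X$.

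Let $Y$ be the Kummer surface. It has a double cover $q:\tilde X\to Y$, where $\tilde X$ is the blow-up of $X$ along $X[2]$. We have $\CH_0(\tilde X_F)=\CH_0(X_F)$ and $q^*q_*=1+[-1]_*$. As $\{-P,-Q\}=\{P,Q\}$, this operator is multiplication by $2$ on $T(F)$. So $q_*$ embeds $T(F)$ in $\CH_0(Y_F)/\ell$, and the claim follows.
\end{proof}

\begin{theorem}\label{all fields}
For every $d\geq1$ there is an abelian variety $A$ over $\Q$ such that, for every number field $k$ of degree at most $d$ and every prime $p$, neither $\CH_0(A_{k_\infty})$ nor $\CH^2(A_{k_\infty})$ is finitely generated.
\end{theorem}

\begin{proof}
For a prime $\ell>\max(d,3)$, choose $X$ as in Example~\ref{existence}. Let $A_\ell$ be the Weil restriction of $X_{k_0}$ from $k_0$ to $\Q$. We show that $A_\ell$ has the required property for all $p\neq\ell$. Then we can take $A=A_\ell\times A_{\ell'}$ for two different such primes, because the Chow groups of a factor are direct summands of those of the product.

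Put $\Omega=k_\infty$ and $\Omega'=k_0k_\infty$. The degree $[kk_0:k_0]$ is at most $d$, so it is prime to $\ell$. By Theorem~\ref{surfaces}, the group $\CH_0(X_{\Omega'})=\CH^2(X_{\Omega'})$ is not finitely generated.

Over $\Omega'$, the variety $A_\ell$ is a product of copies of $X$, and $\Gal(\Omega'/\Omega)$ permutes the factors freely. Let $\iota$ and $\pi$ be the inclusion of one factor and the projection onto it. For $\sigma\neq1$, the morphisms $\pi\circ{}^\sigma\iota$ and ${}^\sigma\pi\circ\iota$ are zero. Let $\operatorname{res}$ denote the pull-back from $\Omega$ to $\Omega'$, so that $\operatorname{res}\circ N_{\Omega'/\Omega}=\sum_\sigma\sigma$. For a zero-cycle $z$ of degree $0$ on $X_{\Omega'}$, we find
\[ \pi_*\operatorname{res}N_{\Omega'/\Omega}\,\iota_*z=z,\qquad \iota^*\operatorname{res}N_{\Omega'/\Omega}\,\pi^*z=z.\]
Hence the degree $0$ part of $\CH_0(X_{\Omega'})$ embeds both in $\CH_0(A_{\ell,\Omega})$ and in $\CH^2(A_{\ell,\Omega})$. So neither group is finitely generated.
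\end{proof}

By the projective bundle formula, $A\times\mathbb P^{i-2}$ gives a counterexample in every codimension $i\geq2$.

\begin{remark}
Our cycles on $X$ lie in the Albanese kernel. The conjecture of Bloch and Beilinson predicts that this kernel is a torsion group over number fields. If so, then $\CH_0(X_{k_\infty})[\ell]$ is infinite in the situation of Theorem~\ref{surfaces}. We have not proved this, and we make no claim about ranks.

Theorem~\ref{bound} also applies to the cyclotomic $\Z_\ell$-extension of $\Q$, and gives the lower bound $\lfloor(\ell^n-1)/(\ell+1)\rfloor$ at its $n$-th layer. In that tower the degrees are divisible by $\ell$, and our argument does not show that the classes survive in the limit.
\end{remark}

\end{document}
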